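\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Ric}{\mathop{\mathrm{Ric}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Uc}{\mathscr{U}}

\title{A short proof of the characterization of Monge-Amp\`ere measures with H\"older continuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Dinh and Nguy\^en, the Monge-Amp\`ere measures of H\"older continuous $\omega$-psh functions on a compact K\"ahler manifold $(X,\omega)$ are exactly the measures of the right mass whose super-potential is H\"older continuous. We give a short proof, in which the existence and the regularity of the solution come together from Yau's theorem and the maximum principle for smooth functions. Capacities, Ko{\l}odziej's theorems and Demailly's regularization are not used. The H\"older exponent is slightly improved.
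\end{abstract}

\noindent
{\bf Classification AMS 2020}: 32W20, 32U05, 32Q15.

\section{Introduction} \label{introduction}

Let $X$ be a connected compact complex manifold of dimension $n$ with a K\"ahler form $\omega$. Put $\ddc:=i\partial\dbar$ and $\omega_u:=\omega+\ddc u$. A quasi-psh function $u$ is {\it $\omega$-psh} when $\omega_u\geq 0$. Given a positive measure $\mu$ with the same mass as $\omega^n$, we look for bounded $\omega$-psh solutions of
$$\omega_\varphi^n=\mu,$$
the left-hand side being taken in the sense of Bedford-Taylor \cite{BT}. After rescaling, we may and do assume that $\omega^n$ and $\mu$ are probability measures.

Yau \cite{Yau} solved this equation for smooth volume forms. For densities in $L^p$, $p>1$, Ko{\l}odziej obtained a continuous solution \cite{K1} and later proved that it is H\"older continuous \cite{K2}. Demailly, Dinew, Guedj, Hiep, Ko{\l}odziej and Zeriahi \cite{DDGHKZ} found an exponent independent of the manifold, and Hu and Zhou \cite{HZ} recently reached the sharp range of exponents. For arbitrary measures, Dinh and Nguy\^en \cite{DN} proved the equivalence below. The super-potential of $\mu$, defined in Section \ref{section_sp}, is the functional $u\mapsto\int u\,d\mu$ on normalized $\omega$-psh functions.

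\begin{theorem} \label{th_main}
A probability measure $\mu$ on $X$ is equal to $\omega_\varphi^n$ for some H\"older continuous $\omega$-psh function $\varphi$ if and only if its super-potential is H\"older continuous. If the super-potential has exponent $0<\beta\leq 1$ for the $L^1$ distance, there is a solution of class $\Cc^\alpha$ for all
\begin{equation} \label{eq_alpha}
0<\alpha<\min\Big(1,\frac{2\beta}{n+1-\beta}\Big).
\end{equation}
\end{theorem}

This range contains the range $\alpha<2\beta/(n+1)$ of \cite{DN}.

The difficulty lies in the sufficient condition. The proof in \cite{DN} compares two capacities and invokes Ko{\l}odziej's existence theorem. It then appeals to \cite{DDGHKZ}, that is, to a stability estimate, to Demailly's regularization by the exponential map \cite{Dem} and to the Kiselman-Legendre transform. The later treatments of Hermitian manifolds \cite{KN,LPT} rest on the same regularization.

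We replace all of these by an a priori estimate for smooth solutions. Let $u$ solve
\begin{equation} \label{eq_reg}
\omega_u^n=e^{\lambda(u-\varphi)}\omega^n
\end{equation}
for a large $\lambda$. The Schwarz lemma gives $\omega_u\geq \omega/(c\lambda)$. A mean value inequality and the hypothesis on $\mu$ show that $e^{\lambda(u-\varphi)}$ is at most a power of $\lambda$. So $u$ is within $O(\lambda^{-1}\log\lambda)$ of $\varphi$ and its Laplacian grows polynomially in $\lambda$, which forces $\varphi$ to be H\"older continuous. The same mean value inequality also gives the uniform bound on $\varphi$.

The closest earlier argument is that of Hu and Zhou \cite{HZ}. For $L^p$ densities, they smooth $\varphi$ by the twisted K\"ahler-Ricci flow and conclude by interpolation. Equation (\ref{eq_reg}) is one implicit time step of their flow, Lemma \ref{lemma_reg} is an elliptic counterpart of their trace estimate, and our final interpolation is the same as theirs. To bound the flow from above, they truncate the density and use the estimates of Ko{\l}odziej and Dinew-Zhang \cite{DZ}. Our replacement for this step, Proposition \ref{prop_mean} together with Step 2 of Proposition \ref{prop_apriori}, needs neither a density nor these estimates. They also report that McCleerey has announced a proof of their result by a two-point maximum principle.

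Other ideas are borrowed as follows. Berman \cite{Berman} used equation (\ref{eq_reg}) as a regularization, and Rubinstein \cite{Rub} applied the Chern-Lu inequality to the similar equations of the Ricci iteration. Proposition \ref{prop_mean} plays the role of the stability estimate of \cite{EGZ}. Its proof combines Moser's iteration with an auxiliary Monge-Amp\`ere equation, a device due to Chen-Cheng \cite{CC} and Guo-Phong-Tong \cite{GPT}. Lemma \ref{lemma_H} and the necessary condition already had short proofs in \cite{DN}. We give these arguments in full, so that no result of \cite{DN} is assumed.

\section{Moderate measures and smooth potentials} \label{section_moderate}

Norms $\|\cdot\|_{L^p}$ refer to $\omega^n$, and $f\lesssim g$ means $f\leq cg$ for a constant $c>0$. A {\it volume form} is always smooth, strictly positive and of mass 1. A probability measure $\mu$ is {\it moderate} (see \cite{DNS}), with constants $0<a\leq 1$ and $K>0$, if
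$$\int e^{-av}d\mu\leq K\quad\mbox{for every $\omega$-psh function $v$ with }\max v=0.$$
Besides the basic calculus of bounded psh functions \cite{BT}, we use four classical facts.

\begin{itemize}
\item[(A)] (Yau \cite{Yau}, Aubin \cite{Aubin}) Every volume form equals $\omega_v^n$ for a smooth $v$ with $\omega_v>0$. For $\varphi$ smooth and $\lambda>0$, equation (\ref{eq_reg}) has a smooth solution $u$ with $\omega_u>0$.

\item[(B)] (Skoda's estimate, in the uniform version of \cite{Tian,Zeriahi}) The measure $\omega^n$ is moderate. We call its constants $a_0$ and $K_0$.

\item[(C)] (Chern-Lu inequality \cite{Lu}, see \cite[Section 7]{JMR}) There is $B\geq 0$, depending only on the curvature of $\omega$, with the following property. If a K\"ahler form $\omega'$ satisfies $\Ric\omega'\geq\Ric\omega-\lambda\omega'$ with $\lambda\geq0$, then $\tau:=\tr_{\omega'}\omega$ satisfies
$$\Delta'\log\tau\geq-\lambda-B\tau,\qquad\mbox{where }\Delta':=\tr_{\omega'}\ddc.$$

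\item[(D)] For $g$ smooth, $0<\alpha<1$ and $0<r\leq 1$, we have, with a constant depending only on $(X,\omega)$,
$$\|g\|_{\Cc^\alpha}\lesssim r^{-\alpha}\big(\|g\|_\infty+r^2\|\ddc g\|_\infty\big).$$
Indeed, the gradient estimate for Poisson's equation \cite[Th.~3.9]{GT}, on coordinate balls of radius comparable to $r$, gives $\|\nabla g\|_\infty\lesssim r^{-1}\|g\|_\infty+r\|\ddc g\|_\infty$. Use this for pairs of points at distance less than $r$, and use $\|g\|_\infty$ for the other pairs.
\end{itemize}

We begin with the mean value inequality.

\begin{proposition} \label{prop_mean}
Let $\varphi$ and $\psi$ be smooth $\omega$-psh functions with $-M\leq\psi\leq 0$. Suppose that $\mu:=\omega_\varphi^n$ is a volume form, moderate with constants $a,K$. For each $N>n$ there is $c=c(n,N,a,K,M)$ such that $w:=\psi-\varphi$ satisfies
$$e^{\sigma\max w}\leq c\,\sigma^N\int e^{\sigma w}d\mu\qquad\mbox{for all }\sigma\geq a.$$
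\end{proposition}

\begin{proof}
Put $Z(\sigma):=\int e^{\sigma w}d\mu$, $p:=N/(N-n)>1$ and $\epsilon:=a/(p\sigma)<1$. By (A), we can solve
$$\omega_v^n=Z(\sigma)^{-1}e^{\sigma w}\mu,\qquad\max v=0.$$
Let $x_0$ be a maximum point of the function $w+\epsilon(v-\psi)=(1-\epsilon)\psi+\epsilon v-\varphi$. At this point, $\omega_\varphi\geq(1-\epsilon)\omega_\psi+\epsilon\omega_v\geq\epsilon\omega_v$. Taking $n$-th powers, we get
$$e^{\sigma w(x_0)}\leq\epsilon^{-n}Z(\sigma).$$
The choice of $x_0$ also gives $w\leq w(x_0)+\epsilon M-\epsilon v$ on $X$. Multiply this inequality by $p\sigma$, exponentiate and integrate. Since $p\sigma\epsilon=a$, we find
$$Z(p\sigma)\leq\big(\epsilon^{-n}Z(\sigma)\big)^pe^{aM}\int e^{-av}d\mu\leq c_1\sigma^{np}Z(\sigma)^p,\qquad c_1:=Ke^{aM}(p/a)^{np}.$$

Define $c$ by $c^{p-1}=p^Nc_1$ and set $Y(\sigma):=c\,\sigma^NZ(\sigma)$. As $N+np=Np$, the last inequality reads $Y(p\sigma)\leq Y(\sigma)^p$. Hence
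$$Y(\sigma)^{1/\sigma}\geq\lim_{k\to\infty}Y(p^k\sigma)^{1/(p^k\sigma)}=e^{\max w},$$
where the equality holds because $w$ is continuous and $\mu$ has full support.
\end{proof}

The next lemma provides the regularization.

\begin{lemma} \label{lemma_reg}
Let $\varphi$ be a smooth $\omega$-psh function with $-M\leq\varphi\leq0$, and let $u$ be the solution of (\ref{eq_reg}) for some $\lambda\geq1$. Then $-M\leq u\leq 0$, and there is $c=c(X,\omega,M)$ such that
$$e^{\lambda(u-\varphi)}\geq(c\lambda)^{-n}\qquad\mbox{and}\qquad\omega_u\leq(c\lambda)^{n-1}e^{\lambda(u-\varphi)}\omega.$$
\end{lemma}

\begin{proof}
At a maximum point of $u$ we have $\omega_u\leq\omega$, so $u\leq\varphi$ there. Likewise $u\geq\varphi$ at a minimum point of $u$. Thus $-M\leq u\leq0$.

Equation (\ref{eq_reg}) implies
$$\Ric\omega_u=\Ric\omega-\lambda\omega_u+\lambda\omega_\varphi\geq\Ric\omega-\lambda\omega_u.$$
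We can therefore apply (C) to $\omega':=\omega_u$. Since $\Delta'u=n-\tau$, it gives
$$\Delta'\big(\log\tau-(B+1)u\big)\geq\tau-\lambda-n(B+1).$$
So $\tau\leq\lambda+n(B+1)$ at a maximum point of $\log\tau-(B+1)u$. It follows that $\tau\leq e^{(B+1)M}(\lambda+n(B+1))\leq c\lambda$ on $X$. Each eigenvalue of $\omega_u$ with respect to $\omega$ is then at least $1/(c\lambda)$. The product of the $n$ eigenvalues is $e^{\lambda(u-\varphi)}$, and both inequalities follow.
\end{proof}

\section{Super-potentials and H\"older estimates} \label{section_sp}

Denote by $\Cc$ the set of currents $T=\omega_u$ with $u$ an $\omega$-psh function, which we normalize by $\int u\,\omega^n=0$. By (B), these potentials are bounded in every $L^p$ with $p<\infty$. Put $\dist_{L^1}(T,T'):=\|u-u'\|_{L^1}$. The following notion is due to Dinh and Sibony \cite{DS}.

\begin{definition}\rm
The {\it super-potential} of a probability measure $\mu$ is the function $\Uc(T):=\int u\,d\mu$ on $\Cc$. It is {\it H\"older continuous with exponent} $0<\beta\leq1$ if it is finite and $|\Uc(T)-\Uc(T')|\lesssim\dist_{L^1}(T,T')^\beta$.
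\end{definition}

\begin{remark}\rm
The definition in \cite{DN} also allows the $L^p$ distance between potentials and, for $s>0$, the distance $\dist_s$ dual to the $\Cc^s$ norm on test forms. The notion is the same, because each of these distances is bounded by a constant times a positive power of any other. For $L^p$, use $\|g\|_{L^1}\leq\|g\|_{L^p}$ and $\|g\|_{L^p}^{2p}\leq\|g\|_{L^1}\|g\|_{L^{2p-1}}^{2p-1}$. Smoothing test forms at scale $0<\delta\leq1$ gives $\dist_s\lesssim\delta^{\min(s,1)}+\delta^{-s'}\dist_{s'}$, which compares any two of the $\dist_s$. Integration by parts gives $\dist_2\lesssim\dist_{L^1}$. Finally, for $g$ smooth with $|g|\leq1$, solve $\ddc G\wedge\omega^{n-1}=(g-\int g\,\omega^n)\omega^n$ with $\|G\|_{\Cc^1}\lesssim1$. Then $\int(u-u')g\,\omega^n=\langle T-T',G\omega^{n-1}\rangle$, so $\dist_{L^1}\lesssim\dist_1$.
\end{remark}

We say that a probability measure $\mu$ satisfies $H(A,\beta)$ if
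$$\int(u-v)d\mu\leq A\|u-v\|_{L^1}^\beta\quad\mbox{for all $\omega$-psh functions }-1\leq v\leq u\leq0.$$
Suppose instead that $v\leq u$ are $L\omega$-psh and take their values in an interval of length $L$, for some $L\geq1$. Subtracting a constant and dividing by $L$, we deduce from $H(A,\beta)$ that
\begin{equation} \label{eq_H}
\int(u-v)d\mu\leq AL\|u-v\|_{L^1}^\beta.
\end{equation}

\begin{lemma} \label{lemma_H}
If the super-potential of $\mu$ is H\"older continuous with exponent $\beta$, then $\mu$ satisfies $H(A,\beta)$ for some $A$. A measure satisfying $H(A,\beta)$ is moderate, with constants depending only on $X,\omega,A,\beta$.
\end{lemma}

\begin{proof}
Let $-1\leq v\leq u\leq0$ be $\omega$-psh and put $t:=\|u-v\|_{L^1}\leq1$. Then $\dist_{L^1}(\omega_u,\omega_v)\leq2t$, so
$$\int(u-v)d\mu=\Uc(\omega_u)-\Uc(\omega_v)+t\lesssim t^\beta.$$

Now assume $H(A,\beta)$, and let $v$ be $\omega$-psh with $\max v=0$. For $t\geq0$, the function $\max(v,-t)-\max(v,-t-1)$ lies between the characteristic functions of $\{v\leq-t-1\}$ and $\{v<-t\}$. By (\ref{eq_H}) and (B),
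$$\mu\{v\leq-t-1\}\leq A(t+1)\big(K_0e^{-a_0t}\big)^\beta.$$
This bounds $\int e^{-av}d\mu$ for $a:=a_0\beta/2$.
\end{proof}

\begin{proposition} \label{prop_necessary}
If $\varphi$ is $\omega$-psh and of class $\Cc^\alpha$ with $0<\alpha<1$, then $\mu:=\omega_\varphi^n$ has a H\"older continuous super-potential.
\end{proposition}

\begin{proof}
For $0<\delta\leq1$, convolution in charts gives a smooth function $f$ with $|\varphi-f|\lesssim\delta^\alpha$ and $\omega_f\lesssim\delta^{-2}\omega$. Let $v\leq u$ be bounded $\omega$-psh functions and put $e_k:=\int(u-v)\,\omega_\varphi^k\wedge\omega^{n-k}$. With $S:=\omega_\varphi^k\wedge\omega^{n-k-1}$, integration by parts gives
$$e_{k+1}=\int(u-v)\,\omega_f\wedge S+\int(\varphi-f)(\omega_u-\omega_v)\wedge S\lesssim\delta^{-2}e_k+\delta^\alpha.$$
The constant is independent of $u$ and $v$, because $\omega_u\wedge S$ and $\omega_v\wedge S$ are probability measures. Optimizing in $\delta$, we get $e_{k+1}\lesssim e_k+e_k^{\alpha/(2+\alpha)}$. Hence $e_n\lesssim e_0+e_0^\beta$ with $\beta:=(\alpha/(2+\alpha))^n$.

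For any bounded $\omega$-psh functions $u$ and $u'$, comparing each with $\max(u,u')$ now yields
$$\int|u-u'|d\mu\lesssim\|u-u'\|_{L^1}+\|u-u'\|_{L^1}^\beta.$$
For unbounded functions, apply this to $\max(u,-j)$ and $\max(u',-j)$ and let $j\to\infty$. The case $u'=0$ shows that every $\omega$-psh function is $\mu$-integrable, and the general inequality follows by dominated convergence. Since $\Cc$ has finite diameter, $\Uc$ is H\"older continuous.
\end{proof}

The next lemma reduces the sufficient condition to the case of volume forms.

\begin{lemma} \label{lemma_smooth}
A measure $\mu$ satisfying $H(A,\beta)$ is a weak limit of volume forms $\mu_k$ satisfying $H(A',\beta)$, with $A'$ independent of $k$.
\end{lemma}

\begin{proof}
Choose finitely many charts, each containing the ball $\{|z|\leq3\}$, whose unit balls cover $X$. Let $(\chi_j)$ be a partition of unity subordinate to these unit balls, and let $\rho_k$ be a smooth probability density supported in $\{|y|<1/k\}$. With convolutions taken in the charts, the volume forms
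$$\mu_k:=\Big(1-\frac1k\Big)\sum_j(\chi_j\mu)*\rho_k+\frac1k\,\omega^n$$
converge weakly to $\mu$. The measure $\omega^n$ satisfies $H(1,\beta)$. By Fubini's theorem, it is therefore enough to prove that
\begin{equation} \label{eq_translate}
\int\chi_j(z)\,(u-v)(z+y)\,d\mu(z)\lesssim\|u-v\|_{L^1}^\beta,
\end{equation}
uniformly for $|y|<1$ and for $\omega$-psh functions $-1\leq v\leq u\leq0$.

Put $\widetilde u(z):=\max\big(u(z+y)-|z|^2,-2\big)$ for $|z|<2$. This function equals $-2$ for $|z|^2\geq2$, and we extend it by $-2$ to $X$. Define $\widetilde v$ in the same way. Both functions take values in $[-2,0]$ and are $L\omega$-psh, for a constant $L\geq2$ depending only on $\omega$ and the charts. For $|z|<2$ we have $0\leq(\widetilde u-\widetilde v)(z)\leq(u-v)(z+y)$, with equality on the right when $|z|\leq1$. So (\ref{eq_translate}) follows from (\ref{eq_H}) applied to $\widetilde u$ and $\widetilde v$.
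\end{proof}

We come to the a priori estimate.

\begin{proposition} \label{prop_apriori}
Let $\varphi$ be a smooth $\omega$-psh function with $\max\varphi=0$, such that $\mu:=\omega_\varphi^n$ is a volume form satisfying $H(A,\beta)$. If $\alpha$ satisfies (\ref{eq_alpha}), then $\|\varphi\|_{\Cc^\alpha}$ is bounded by a constant depending only on $X,\omega,A,\beta,\alpha$.
\end{proposition}

\begin{proof}
All constants below depend only on these data. By (\ref{eq_alpha}), we can fix $\gamma$ such that
$$\gamma>\frac{(n+1)(1-\beta)}{\beta}\qquad\mbox{and}\qquad\alpha(n+\gamma)<2.$$

\noindent
{\it Step 1: uniform bound.} By Lemma \ref{lemma_H}, $\mu$ is moderate with controlled constants $a,K$. Proposition \ref{prop_mean} with $\psi=0$, $\sigma=a$ and $N=n+1$ gives $e^{a\|\varphi\|_\infty}\lesssim\int e^{-a\varphi}d\mu\leq K$. Thus $-M\leq\varphi\leq0$ for a constant $M$.

\medskip\noindent
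{\it Step 2: upper bound for the regularization.} For $\lambda\geq1$, let $u=u_\lambda$ solve (\ref{eq_reg}), and put $w:=u-\varphi$ and $m:=\max w$. We claim that
\begin{equation} \label{eq_claim}
e^{\lambda m}\lesssim\lambda^\gamma.
\end{equation}
For $\sigma\geq0$, set $h_\sigma:=e^{\sigma(w-m)}\leq1$ and $I(\sigma):=\int h_\sigma d\mu$. Note that $I(0)=1$.

With $S:=\sum_{j=0}^{n-1}\omega_u^j\wedge\omega_\varphi^{n-1-j}$, Stokes' formula gives
$$\int h_\sigma(\omega_u^n-\omega_\varphi^n)=\int h_\sigma\,\ddc w\wedge S=-\sigma\int h_\sigma\,i\partial w\wedge\dbar w\wedge S\leq0.$$
By (\ref{eq_reg}), $h_{\sigma+\lambda}\,\omega^n=e^{-\lambda m}h_\sigma\,\omega_u^n$. Therefore
\begin{equation} \label{eq_stokes}
\|h_{\sigma+\lambda}\|_{L^1}\leq e^{-\lambda m}I(\sigma).
\end{equation}

Next, for $\sigma\geq1$ the function $\varphi+h_\sigma/\sigma$ takes values in $[-M,1]$. It is $\omega$-psh, because
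$$\omega+\ddc(\varphi+h_\sigma/\sigma)=(1-h_\sigma)\,\omega_\varphi+h_\sigma\,\omega_u+\sigma h_\sigma\,i\partial w\wedge\dbar w\geq0.$$
Applying (\ref{eq_H}) to this function and to $\varphi$, we obtain
\begin{equation} \label{eq_test}
I(\sigma)\lesssim\sigma^{1-\beta}\|h_\sigma\|_{L^1}^\beta.
\end{equation}

Put $\theta:=\lambda^{1-\beta}e^{-\beta\lambda m}$. For each integer $k\geq1$, (\ref{eq_stokes}) and (\ref{eq_test}) give $I(k\lambda)\lesssim k\,\theta\,I((k-1)\lambda)^\beta$. By induction, there are constants $c_k$ such that
$$I(k\lambda)\leq c_k\,\theta^{s_k},\qquad s_k:=1+\beta+\cdots+\beta^{k-1}.$$
Since $1/s_k\to1-\beta$, we can fix $k$ and $N>n$ with $1-\beta+N/s_k\leq\beta\gamma$. By Lemma \ref{lemma_reg}, $-M\leq u\leq0$, so Proposition \ref{prop_mean} applies with $\psi=u$ and $\sigma=k\lambda$. It gives $I(k\lambda)\gtrsim\lambda^{-N}$. Hence $\theta\gtrsim\lambda^{-N/s_k}$, that is,
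$$e^{\beta\lambda m}\lesssim\lambda^{1-\beta+N/s_k}\leq\lambda^{\beta\gamma}.$$
This proves (\ref{eq_claim}).

\medskip\noindent
{\it Step 3: interpolation.} From Lemma \ref{lemma_reg}, (\ref{eq_claim}) and $\ddc u_\lambda\geq-\omega$, we get
$$\|u_\lambda-\varphi\|_\infty\lesssim\frac{1+\log\lambda}{\lambda}\qquad\mbox{and}\qquad\|\ddc u_\lambda\|_\infty\lesssim\lambda^{n-1+\gamma}.$$
Apply (D) to $u_1$ with $r=1$, and to $u_{2\lambda}-u_\lambda$ with $r=\lambda^{-(n+\gamma)/2}$. This gives
$$\|u_1\|_{\Cc^\alpha}\lesssim1\qquad\mbox{and}\qquad\|u_{2\lambda}-u_\lambda\|_{\Cc^\alpha}\lesssim(1+\log\lambda)\,\lambda^{\alpha(n+\gamma)/2-1}.$$
The last exponent is negative, so the series $\varphi=u_1+\sum_{j\geq0}(u_{2^{j+1}}-u_{2^j})$ has bounded $\Cc^\alpha$ norm.
\end{proof}

\noindent
{\bf End of the proof of Theorem \ref{th_main}.} Proposition \ref{prop_necessary} is the necessary condition. Conversely, let the super-potential of $\mu$ be H\"older continuous with exponent $\beta$. Lemmas \ref{lemma_H} and \ref{lemma_smooth} provide volume forms $\mu_k\to\mu$ which all satisfy $H(A',\beta)$. By (A), $\mu_k=\omega_{\varphi_k}^n$ for smooth $\omega$-psh functions $\varphi_k$ with $\max\varphi_k=0$. By Proposition \ref{prop_apriori}, the sequence $(\varphi_k)$ is bounded in $\Cc^\alpha$ for every $\alpha$ satisfying (\ref{eq_alpha}). A subsequence therefore converges uniformly to an $\omega$-psh function $\varphi$, which belongs to all these spaces. The Monge-Amp\`ere operator is continuous under uniform convergence \cite{BT}, so $\omega_\varphi^n=\mu$. \hfill$\square$

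\end{document}
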